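\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A short proof of Wei's $q$-supercongruence modulo\\ the
fourth power of a cyclotomic polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.} Using only the
$q$-Saalsch\"utz sum and one telescoping identity, we reprove Wei's
two-parameter $q$-supercongruence modulo $[n]\Phi_n(q)^3$, for both
truncations. The $q$-Saalsch\"utz sum removes the parameters. The
boundary term of the telescoping sum then accounts for both $[n]$ and
$\Phi_n(q)^4$. Watson's transformation, creative microscoping and
interpolation by the Chinese remainder theorem are not needed.

\section{Introduction}
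Write $(x)_k=x(x+1)\cdots(x+k-1)$ for the shifted factorial. In 2011,
Long \cite{Long} showed that, for primes $p>3$,
\begin{align}
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^4}{k!^4}&\equiv p\pmod{p^4},
\label{long-a}\\[5pt]
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^6}{k!^6}&\equiv
p\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^4}{k!^4}\pmod{p^4}.
\label{long-b}
\end{align}
The first formula sharpens Van Hamme's supercongruence
\cite[(C.2)]{Hamme}.

To describe the $q$-analogues, put $[n]=(1-q^n)/(1-q)$ and
\[
(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i),\qquad
(x_1,\dots,x_r;q)_k=(x_1;q)_k\cdots(x_r;q)_k,
\]
and let $\Phi_n(q)$ be the $n$-th cyclotomic polynomial. For rational
functions $A,B$ of $q$, the notation $A\equiv B\pmod P$ means that
the reduced denominator of $(A-B)/P$ is prime to $P$. The one summation
formula that we quote is the $q$-Saalsch\"utz sum (cf.
\cite[Appendix (II.12)]{GR}):
\begin{equation}\label{saal}
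\sum_{j=0}^{k}\frac{(a,b,q^{-k};q)_j}{(q,c,abq^{1-k}/c;q)_j}q^j
=\frac{(c/a,c/b;q)_k}{(c,c/ab;q)_k}.
\end{equation}

From now on $n$ is a positive odd integer, $m=(n-1)/2$, and $M$ is
either $m$ or $n-1$. We abbreviate
\[
\Omega_n=[n]q^{(1-n)/2}+[n]^3q^{(1-n)/2}\frac{(n^2-1)(1-q)^2}{24}.
\]
By the $q$-WZ method, Guo and Wang \cite{GW} proved the case $M=m$ of
the following $q$-analogue of \eqref{long-a}:
\begin{equation}\label{gw}
\sum_{k=0}^{M}[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}\equiv\Omega_n
\pmod{[n]\Phi_n(q)^3}.
\end{equation}
Guo \cite{Guo} obtained both cases by combining the creative
microscoping of Guo and Zudilin \cite{GZ} with the Chinese remainder
theorem. Guo and Schlosser \cite{GS} found a $q$-analogue of
\eqref{long-b} modulo $[n]\Phi_n(q)^2$. Wei \cite[Theorem 1.1]{Wei}
then discovered the congruence \eqref{main} below, which contains
\eqref{gw} and a complete $q$-analogue of \eqref{long-b}. We state it
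together with a rule for specializing the parameters.

\begin{thm}\label{thm-a}
Let $n$ be a positive odd integer, and let $c,d$ be indeterminates.
Then
\begin{align}
&\sum_{k=0}^{M}[4k+1]\frac{(q;q^2)_k^4(cq,dq;q^2)_k}
{(q^2;q^2)_k^4(q^2/c,q^2/d;q^2)_k}\bigg(\frac{q}{cd}\bigg)^k
\notag\\[5pt]
&\quad\equiv\Omega_n\sum_{k=0}^{(n-1)/2}
\frac{(q;q^2)_k^3(q/cd;q^2)_k}{(q^2;q^2)_k^2(q^2/c,q^2/d;q^2)_k}q^{2k}
\pmod{[n]\Phi_n(q)^3}.\label{main}
\end{align}
Denote the summands on the left and on the right by $u_k$ and $t_k$,
respectively. Then \eqref{main} also holds for all special or limiting
values of $c,d$ such that
\begin{itemize}
\item[{\rm(A)}] the denominator of $t_k$ is prime to $[n]$ for
$0\le k\le M$;
\item[{\rm(B)}] $u_k\equiv0\pmod{\Phi_n(q)^4}$ for $m<k\le M$.
\end{itemize}
\end{thm}

Wei's proof introduces two more parameters and applies Watson's
$_8\phi_7$ transformation twice. The results are joined by the Chinese
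remainder theorem, and the new parameters are removed by two limits.
Divisibility by $[n]$ comes from a separate argument, which reflects
the summand and cuts the sum into blocks at roots of unity. Later work
on related sums, such as \cite{Wei2} and the recent paper of Karmakar
and Jana \cite{KJ}, also rests on Watson's transformation, creative
microscoping and the Chinese remainder theorem. We know of no earlier
proof of \eqref{main} that avoids these tools.

Our proof uses none of these steps, and it does not assume \eqref{gw}.
By \eqref{saal}, the left-hand side of \eqref{main} equals
$\sum_jt_jS_M(j)$, where the sums $S_M(j)$ are free of $c$ and $d$.
The difference $S_M(j)-S_M(j+1)$ is a single product. Counting its
factors shows that every $S_M(j)$ is divisible by $[n]$, and that
$S_m(0),\dots,S_m(m)$ agree modulo $\Phi_n(q)^4$. The last of these
sums has only one nonzero term, which gives $\Omega_n$.

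Both ingredients have a history. Expanding a well-poised summand by
\eqref{saal} is the classical device behind Bailey's lemma (cf.
\cite[Section 2.2]{GR}). Telescoping down to a single term is the WZ
approach to supercongruences of Zudilin \cite{Zudilin}, which Guo and
Wang \cite{GW} applied to $S_m(0)$. To the best of our recollection,
the pair in Lemma \ref{lem-b} is theirs up to normalization, and we
claim no novelty for it. Our contribution is the observation that the
intermediate sums of this WZ argument are exactly the coefficients in
the $q$-Saalsch\"utz expansion of Wei's sum.

Section 2 records a counting lemma and then discusses special values
of $c,d$; only the lemma is used later. The sums $S_M(j)$ are treated
in Section 3, and Theorem \ref{thm-a} follows in Section 4. Since both
sides of \eqref{main} equal $1$ when $n=1$, we assume $n>1$ below.

\section{Special cases of Theorem \ref{thm-a}}
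Let $v_\ell(f)$ be the exponent of $\Phi_\ell(q)$ in a rational
function $f$, with $v_\ell(0)=\infty$. Recall that $[n]$ is the
product of the $\Phi_\ell(q)$ over the divisors $\ell>1$ of $n$.

\begin{lem}\label{lem-a}
Let $\ell>1$ be odd. For all integers $s$ and $k\ge0$,
\[
v_\ell\big((q^s;q^2)_k\big)\ge\Big\lfloor\frac k\ell\Big\rfloor
=v_\ell\big((q^2;q^2)_k\big),\qquad
v_\ell\big((q;q^2)_k\big)=\Big\lfloor\frac{k+(\ell-1)/2}{\ell}\Big\rfloor.
\]
\end{lem}

\begin{proof}
The polynomial $\Phi_\ell(q)$ divides $1-q^r$ exactly when
$\ell\mid r$, and then only once if $r\ne0$. As $\ell$ is odd, the
integers $i$ with $\ell\mid s+2i$ form one residue class modulo
$\ell$. It is the class of $\ell-1$ for $s=2$, and that of
$(\ell-1)/2$ for $s=1$. Now count its members with $0\le i<k$.
\end{proof}

In \cite[Section 2]{Wei}, the congruence \eqref{main} is applied with
$(c,d)$ equal to
\begin{equation}\label{pairs}
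(1,\pm1),\ (-1,-1),\ (-1,\infty),\ (-1,0),\ (\infty,\infty),\ (0,0),\
(q^{-2},1),\ (q^{-2},q^{-2}),
\end{equation}
where $0$ and $\infty$ stand for limits. The choice $(1,1)$ gives the
$q$-analogue of \eqref{long-b}.

\begin{cor}
The congruence \eqref{main} holds for the nine pairs \eqref{pairs},
except when $c=d=q^{-2}$, $n=3$ and $M=2$. In that case it is false.
\end{cor}

\begin{proof}
For each pair, $t_k$ is a Laurent polynomial times factors of the
forms
\[
\frac{(q^s;q^2)_k}{(q^2;q^2)_k},\qquad
\frac{(q;q^2)_k}{(q^2;q^2)_{k+1}},\qquad\frac1{(-q^2;q^2)_k}.
\]
Their reduced denominators are prime to $[n]$, by Lemma \ref{lem-a}
and because $n$ is odd. So (A) holds.

For $m<k<n$, the factor $(q;q^2)_k^4/(q^2;q^2)_k^4$ of $u_k$ has
$v_n=4$. The remaining denominators are prime to $\Phi_n(q)$, apart
from $(q^4;q^2)_{n-1}$. This has $v_n=1$ and is accompanied by the
numerator $(q^{-1};q^2)_{n-1}$, which contains $1-q^n$ if $n\ge5$. For
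$n=3$, the last two pairs give $v_3(u_2)=5$ and $v_3(u_2)=3$,
respectively. Hence (B) holds outside the stated exception. There
\eqref{main} is true for $M=1$, and adding $u_2$ makes it false.
\end{proof}

\section{A $q$-supercongruence free of the parameters}
For nonnegative integers $k,j,N$, define
\[
F(k,j)=[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}
\frac{(q^{-2k},q^{2k+1},q^2;q^2)_j}{(q;q^2)_j^3},\qquad
S_N(j)=\sum_{k=0}^NF(k,j).
\]
Since $F(k,j)=0$ for $j>k$, we have $S_N(N)=F(N,N)$ and $S_N(j)=0$ for
$j>N$. The first of our two lemmas is an exact identity.

\begin{lem}\label{lem-b}
For all nonnegative integers $N$ and $j$,
\begin{equation}\label{tele}
S_N(j)-S_N(j+1)=\frac{q^{2j-2N}}{1-q}\cdot
\frac{(q;q^2)_{N+1}^4}{(q^2;q^2)_N^4}\cdot
\frac{(q^{-2N},q^{2N+3},q^2;q^2)_j}{(q;q^2)_{j+1}^3}.
\end{equation}
\end{lem}

\begin{proof}
Call the right-hand side $G(N,j)$, and set $G(-1,j)=0$. It suffices to
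sum the relation
\[
F(k,j)-F(k,j+1)=G(k,j)-G(k-1,j)
\]
over $0\le k\le N$. To check this relation, put $x=q^{2k}$ and
$y=q^{2j}$, and take out the common factor
\[
\frac{1}{(1-q)x}\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}
\frac{(q^{-2k},q^{2k+1},q^2;q^2)_j}{(q;q^2)_{j+1}^3}.
\]
What remains, term for term, is
\begin{align*}
&(1-qx^2)x(1-qy)^3-(1-qx^2)(x-y)(1-qxy)(1-q^2y)\\
&\quad=y(1-qx)^3(1-qxy)-q^2y(1-x)^3(y-x).
\end{align*}
Both sides equal
$y(1-qx^2)\{(1+qx^2)(1-q^2y)-qx(3-q+y-3qy)\}$.
\end{proof}

\begin{lem}\label{lem-c}
We have $F(m,m)\equiv\Omega_n\pmod{\Phi_n(q)^4}$.
\end{lem}

\begin{proof}
Since $[4m+1](q^n;q^2)_m=[n](q^{n+2};q^2)_m$, the definition gives
\begin{align*}
F(m,m)&=[n]\prod_{i=1}^m
\frac{(1-q^{n-2i})(1-q^{-2i})(1-q^{n+2i})}{(1-q^{2i})^3}
=[n]\prod_{i=1}^mq^{n-4i}
\bigg\{1-\frac{q^{2i-n}(1-q^n)^2}{(1-q^{2i})^2}\bigg\}\\[5pt]
&\equiv[n]q^{-m}-[n]^3q^{-m}(1-q)^2
\sum_{i=1}^m\frac{q^{2i-n}}{(1-q^{2i})^2}\pmod{\Phi_n(q)^4}.
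\end{align*}
Because of the factor $[n]^3$, the last sum is needed only modulo
$\Phi_n(q)$. It therefore remains to show that, for a primitive $n$-th
root of unity $\zeta$,
\begin{equation}\label{csc}
\sum_{i=1}^m\frac{\zeta^{2i}}{(1-\zeta^{2i})^2}=-\frac{n^2-1}{24}.
\end{equation}
This is the classical formula
$\sum_{r=1}^{n-1}\csc^2(\pi r/n)=(n^2-1)/3$. For a direct proof, note
that
\[
\prod_{i=1}^m\bigg\{1-\frac{\zeta^{2i}}{(1-\zeta^{2i})^2}
\frac{(1-z)^2}{z}\bigg\}=\frac1n\sum_{r=-m}^mz^r,
\]
since after multiplication by $z^m$ both sides are polynomials of
degree $n-1$ that agree at the $n$ points $1$ and $\zeta^{\pm2i}$.
Differentiating twice at $z=1$ yields \eqref{csc}.
\end{proof}

Together with Lemma \ref{lem-a}, these lemmas give all that we need
about the sums $S_M(j)$.

\begin{thm}\label{thm-b}
Let $n>1$ be odd. Then
\begin{align}
S_M(j)&\equiv0\pmod{[n]}&&\text{for all }j\ge0,\label{s-a}\\
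S_m(j)&\equiv\Omega_n\pmod{\Phi_n(q)^4}&&\text{for }0\le j\le m.
\label{s-b}
\end{align}
\end{thm}

\begin{proof}
Let $\ell>1$ divide $n$. By Lemma \ref{lem-a},
\[
v_\ell\big((q;q^2)_{j+1}\big)\le\lfloor j/\ell\rfloor+1.
\]
Equality holds for $j=M$, because $M$ is congruent to $(\ell-1)/2$ or
$\ell-1$ modulo $\ell$. Take $N=M$ in \eqref{tele}. The three fractions
on the right then have, in order,
\[
v_\ell=0,\qquad v_\ell=4,\qquad
v_\ell\ge3\lfloor j/\ell\rfloor-3(\lfloor j/\ell\rfloor+1)=-3.
\]
Thus $S_M(j)\equiv S_M(j+1)\pmod{[n]}$ for every $j$. As $S_M(j)=0$
for $j>M$, this proves \eqref{s-a}.

If $\ell=n$ and $j<m$, then $(q;q^2)_{j+1}$ is prime to $\Phi_n(q)$,
so the third fraction has $v_n\ge0$. Hence
\[
S_m(0)\equiv S_m(1)\equiv\cdots\equiv S_m(m)=F(m,m)\pmod{\Phi_n(q)^4},
\]
and \eqref{s-b} follows from Lemma \ref{lem-c}.
\end{proof}

\section{Proof of Theorem \ref{thm-a}}

\begin{proof}[Proof of Theorem \ref{thm-a}]
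For indeterminates $c,d$, the product $(q^2/c,q^2/d;q^2)_k$ is prime
to $[n]$. Then (A) holds by Lemma \ref{lem-a}, and (B) holds because
$(q;q^2)_k/(q^2;q^2)_k$ has $v_n=1$ for $m<k<n$. So it is enough to
deduce \eqref{main} from (A) and (B).

In \eqref{saal}, replace $(q,a,b,c)$ by $(q^2,q^{2k+1},q/cd,q^2/c)$.
This gives
\[
\sum_{j=0}^k\frac{(q^{-2k},q^{2k+1},q/cd;q^2)_j}{(q^2,q^2/c,q^2/d;q^2)_j}q^{2j}
=\frac{(q^{1-2k}/c,dq;q^2)_k}{(q^2/c,dq^{-2k};q^2)_k}
=\frac{(cq,dq;q^2)_k}{(q^2/c,q^2/d;q^2)_k}\bigg(\frac q{cd}\bigg)^k.
\]
Multiplied by $[4k+1](q;q^2)_k^4/(q^2;q^2)_k^4$, it reads
$u_k=\sum_{j=0}^kt_jF(k,j)$. Summing over $k$, we obtain
\begin{equation}\label{expand}
\sum_{k=0}^Mu_k=\sum_{j=0}^Mt_jS_M(j),
\end{equation}
an identity that persists for special or limiting values of $c,d$.

By \eqref{expand}, (A) and \eqref{s-a}, both sides of \eqref{main}
vanish modulo $[n]$. By (B), then \eqref{expand} with $M=m$, and
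finally (A) and \eqref{s-b},
\[
\sum_{k=0}^Mu_k\equiv\sum_{k=0}^mu_k=\sum_{j=0}^mt_jS_m(j)
\equiv\Omega_n\sum_{j=0}^mt_j\pmod{\Phi_n(q)^4}.
\]
The least common multiple of $[n]$ and $\Phi_n(q)^4$ is
$[n]\Phi_n(q)^3$, so \eqref{main} is proved.
\end{proof}

\end{document}
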